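# A Weak Coupling Limit Theorem for Interacting Reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies (1974) derived a Lindblad equation for a finite quantum system weakly coupled to a free gas. We derive it for arbitrary ergodic thermal reservoirs, possibly at different temperatures, whose coupling operators are bounded and have a commutator that is integrable in time. A first moment is required only if the coupling has a diagonal part. Nothing is assumed about higher correlation functions, and the two-point function need not be integrable. If the Lindblad semigroup is relaxing, the approximation is uniform over all times and determines the long-time heat currents to leading order. Polynomial decay and Lipschitz regularity give an error of first order in the coupling constant. The proof replaces Wick's theorem by an exact integration by parts formula, valid in every KMS state, which we apply twice.

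*Key words and phrases.* Weak coupling limit, Lindblad equation, KMS states, asymptotic abelianness, heat currents.

*2020 Mathematics Subject Classification.* 81S22, 82C10, 46L55.

## 1 Introduction

A small quantum system in weak contact with a large environment is usually modelled by a Lindblad equation [GKS76, Lin76]. The mathematical basis for this practice is the *weak coupling limit*, which we recall first.

The system has observables $\mathcal S=M_d(\mathbb C)$ and Hamiltonian $H$, and we put $\delta=i[H,\cdot\,]$. The environment is a von Neumann algebra $\mathcal M$ with a cyclic unit vector $\Omega$ and state $\omega=\langle\Omega,\cdot\,\Omega\rangle$. Its dynamics $Z(t)=e^{itK}Ze^{-itK}$ preserves $\mathcal M$, and $K\Omega=0$. The coupling is
$$V=\sum_{j=1}^m S_j\otimes B_j,\qquad S_j=S_j^*\in\mathcal S,\quad B_j=B_j^*\in\mathcal M,\quad \omega(B_j)=0 .$$
The coupled dynamics on $\mathcal N=\mathcal S\otimes\mathcal M$ and the reduced dynamics on $\mathcal S$ are
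$$\tau^\lambda_t(Y)=e^{it(H+K+\lambda V)}Ye^{-it(H+K+\lambda V)},\qquad \Lambda^\lambda_t(X)=(\mathrm{id}\otimes\omega)\big(\tau^\lambda_t(X\otimes 1)\big).$$

Decompose $S_j=\sum_\nu S_j^\nu$ over the Bohr frequencies, so that $\delta S^\nu_j=-i\nu S_j^\nu$ and $(S_j^\nu)^*=S_j^{-\nu}$. Let $I_\nu=\{j:S_j^\nu\ne0\}$. For $j\in I_\nu$ set
$$\Gamma_{kj}(\nu)=\lim_{\varepsilon\downarrow0}\int_0^\infty e^{-(\varepsilon+i\nu)u}\,\omega\big(B_kB_j(u)\big)\,du. \tag{1.1}$$
When these limits exist, the *Davies generator* is
$$\mathcal LX=\sum_\nu\sum_{j,k\in I_\nu}\Big(\Gamma_{kj}(\nu)\,(S_k^\nu)^*[X,S_j^\nu]+\overline{\Gamma_{kj}(\nu)}\,[(S_j^\nu)^*,X]\,S_k^\nu\Big). \tag{1.2}$$
It commutes with $\delta$. It is of Lindblad form, because $\Gamma_{kj}(\nu)+\overline{\Gamma_{jk}(\nu)}$ is the limit of the positive semidefinite matrices $\langle B_k\Omega,\,2\varepsilon(\varepsilon^2+(K-\nu)^2)^{-1}B_j\Omega\rangle$. Hence $P^\lambda_t=e^{t(\delta+\lambda^2\mathcal L)}$ is a contraction for $t\ge0$.

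**Theorem 1.1 (Davies [Dav74]).** *Let the environment be a free Fermi gas in a stationary quasi-free state, and let the $B_j$ be linear in the field. Suppose that $(1+|t|)^\varepsilon\,\omega(B_kB_j(t))$ is integrable for some $\varepsilon>0$ and all $j,k$. Then, for every $T>0$,*
$$\lim_{\lambda\to0}\ \sup_{0\le t\le T/\lambda^2}\|\Lambda_t^\lambda-P_t^\lambda\|=0. \tag{1.3}$$

The generator (1.2) makes sense for any reservoir, so one would like to know whether (1.3) survives when the reservoir is not free. The difficulty is that every order of the Dyson series contributes at times of order $\lambda^{-2}$. For a free gas, Wick's theorem controls all orders. For other reservoirs, the known derivations postulate bounds on correlation functions of every order.

**Main result.** We show that in thermal equilibrium a single commutator controls the limit. Let $(\mathcal M,K,\Omega)$ be the tensor product of finitely many reservoirs $(\mathcal M_r,K_r,\Omega_r)$ with states $\omega_r$, and let $B_j\in\mathcal M_{r(j)}$. Put
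$$a(t)=\max_{j,k}\big\|[B_k,B_j(t)]\big\| .$$
We call $\mathcal L$ *relaxing* if there is a density matrix $\rho_\infty$ such that $e^{s\mathcal L}X\to\operatorname{Tr}(\rho_\infty X)1$ as $s\to\infty$, for all $X\in\mathcal S$.

**Theorem 1.2 (Weak coupling limit for interacting reservoirs).** *Assume the following.*

1. *Each $\omega_r$ is a KMS state at some inverse temperature $\beta_r\in(0,\infty]$, and $\ker K_r=\mathbb C\Omega_r$. Here $\beta_r=\infty$ means $K_r\geq0$.*
2. *$\int_{\mathbb R}a(t)\,dt<\infty$.*
3. *If $j\in I_0$, then $\beta_{r(j)}<\infty$ and $\int_{\mathbb R}|t|\,a(t)\,dt<\infty$.*

*Then the limits (1.1) exist, and:*

*(i) The convergence (1.3) holds for every $T>0$.*

*(ii) If $\mathcal L$ is relaxing, then $\lim_{\lambda\to0}\sup_{t\ge0}\|\Lambda^\lambda_t-P^\lambda_t\|=0$.*

*(iii) Suppose also that all $\beta_r$ are finite, that $\|B_j(t)-B_j\|\le C|t|$, and that $a(t)\le C(1+|t|)^{-\alpha}$ for some $\alpha>4$. Then the suprema in (i) and (ii) are $O(|\lambda|)$.*

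Uniformity in time gives access to the long-time heat currents. Let $\mathcal L_r$ be the part of (1.2) with $r(j)=r$. If $t\mapsto B_j(t)$ is strongly $C^1$, with derivative $B_j'\in\mathcal M$ at $0$, the energy flux into reservoir $r$ is the observable
$$J_r=-\lambda\sum_{r(j)=r}S_j\otimes B_j' .$$

**Corollary 1.3 (Heat currents).** *Assume (1)–(3), that the $B_j$ are differentiable in this sense, and that $\mathcal L$ is relaxing. Then, for every density matrix $\rho$,*
$$\limsup_{T\to\infty}\Big|\frac1T\int_0^T(\rho\otimes\omega)\big(\tau_t^\lambda(J_r)\big)\,dt+\lambda^2\operatorname{Tr}(\rho_\infty\mathcal L_rH)\Big|=o(\lambda^2)\qquad(\lambda\to0).$$

**Remark 1.4 (On the assumptions).**

(i) Assumption (2) is the classical $L^1$-asymptotic abelianness condition, imposed only on the coupling operators and only for the uncoupled dynamics. Appendix A gives examples, including all conformal nets on the line.

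(ii) Assumption (3) is void if the coupling has no diagonal part. Otherwise some condition at frequency zero is needed, since $\Gamma(0)$ can be infinite under (1) and (2); see Example A.2.

(iii) The KMS condition cannot be weakened to stationarity, even if $a\equiv0$ and the two-point function has compact support. This is shown in Appendix B.

**Remark 1.5 (What is not covered).** Our couplings are bounded and asymptotically commuting. This excludes unbounded Bose fields and odd Fermi fields, so Theorem 1.2 complements Theorem 1.1 and does not contain it. We do not expect (2) to hold for translation-invariant chaotic spin systems, and that case remains open. Finally, (ii) does not assert convergence as $t\to\infty$ at fixed $\lambda$.

**Discussion and relation to the literature.** Earlier work falls into three groups.

1. *Free reservoirs.* Theorem 1.1 has a counterpart for Bose fields with integrable correlations [DD08]. Results valid for all times come from polymer expansions [DK11] and resonance theory [Mer22]. The thermodynamics of (1.2) is developed in [SL78], and the corresponding heat currents were justified for free Fermi reservoirs in [JP02]. See [DJP26] for a recent account.

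2. *General reservoirs with hypotheses of all orders.* The closest result is due to Facchi, Ligabò and Yuasa [FLY17]. They prove the weak coupling limit for a general reservoir, not necessarily thermal, under a clustering hypothesis on its $n$-point functions for all $n$. De Roeck and Kupiainen [DK11, §1.6.2] single out the verification of correlation decay as the obstacle to treating interacting baths, which they call "a far dream". For thermal reservoirs, Theorem 1.2 replaces the hierarchy of hypotheses by one commutator bound.

3. *Scattering theory.* Integrable commutators underlie Robinson's theorem on return to equilibrium [Rob73]. That method needs the perturbation itself to commute asymptotically with the observables. This fails here, because $e^{t\delta}S_j$ is quasi-periodic. In Ruelle's construction of steady states [Rue00], integrability is assumed for the coupled dynamics.

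To our knowledge, (1.3) has not previously been derived for general reservoirs from a hypothesis involving only two coupling operators at a time.

**Strategy of proof.** For Gaussian noise, the Furutsu–Novikov formula [Nov65] expresses the correlation between the noise and a functional of it through a derivative of that functional. In a KMS state, a commutator can serve as the derivative. The conversion of correlations into commutators is the fluctuation–dissipation relation. It has been used to obtain clustering from commutator bounds, for example in [Has04], and is central to the stability theory of [HKT74].

We apply it to the *fully evolved* observable $\tau_t^\lambda(X)$. Its commutator with a reservoir operator is of order $\lambda$ uniformly in $t$, by the Duhamel estimate of [Rob73]. The proof then has three parts.

1. One integration by parts gives an exact equation of second order in $\lambda$. Its memory kernel is an integrable, operator-valued commutator.
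2. A second integration by parts replaces this kernel by its expectation, uniformly in time.
3. Non-resonant frequencies are removed by a perturbed test function, as in [PSV77].

**Organisation of the article.** Section 2 collects preliminaries. Section 3 proves the integration by parts formula and the Born approximation. Section 4 proves Theorem 1.2 and Corollary 1.3. The appendices contain examples and a counterexample.

## 2 Preliminaries and auxiliary results

### 2.1 Notation

Assumptions (1)–(3) are in force until the end of Section 4, and $|\lambda|\le1$. We omit tensor signs and write $\langle u\rangle=1+|u|$. Operator integrals are taken in the strong sense. For a density matrix $\rho$ we set
$$\varphi=\rho\otimes\omega,\qquad \varphi_t=\varphi\circ\tau_t^\lambda .$$
Constants implied by $\lesssim$ may depend on the model and on fixed cut-off functions, but never on $\lambda$, $t$ or $\rho$. We put $V_r=\sum_{r(j)=r}S_jB_j$. We let $\mathcal N_r$ be the tensor product of $\mathcal S$ with all $\mathcal M_{r'}$, $r'\neq r$. Thus $\mathcal N_r$ commutes with $\mathcal M_r$.

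### 2.2 Spectral multipliers and tame operators

If $h(E)=\int\check h(s)e^{isE}ds$ with $\check h\in L^1(\mathbb R)$, and $Z\in\mathcal M_r$, we define
$$Z[h]=\int\check h(s)Z(s)\,ds\in\mathcal M_r,\qquad\text{so that}\qquad Z[h]\Omega=h(K)Z\Omega .$$
For $h\in C_c^\infty$, the map $u\mapsto Z[h](u)$ is norm continuous. Set
$$a_Z(u)=\max_k\big\|[B_k,Z(u)]\big\| .$$
This function is lower semicontinuous. We call $Z$ *tame* if $a_Z\in L^1(\mathbb R)$. Directly from the definitions,
$$a_{ZZ'}\le\|Z\|a_{Z'}+\|Z'\|a_Z,\qquad a_{Z[h]}(u)\le\int|\check h(s)|\,a_Z(u+s)\,ds. \tag{2.1}$$
Hence the tame elements of $\mathcal M_r$ form an algebra that is stable under the dynamics and under multipliers. By assumption (2), it contains every $B_j$ with $r(j)=r$.

**Lemma 2.1.** *Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $\nu$, and put $g(E)=(1-\chi(E))/(i(E-\nu))$. Then $\check g$ is bounded and decays faster than any power. For $Z\in\mathcal M_r$ and $D=Z[g]$, the map $t\mapsto D(t)$ is strongly $C^1$, and*
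$$D'-i\nu D=Z-Z[\chi].$$

*Proof.* Define
$$\kappa(s)=e^{-i\nu s}\Big(\int_{-\infty}^s\check\chi(v)e^{i\nu v}dv-\mathbf 1_{s>0}\Big).$$
Since $\check\chi$ is a Schwartz function and $\chi(\nu)=1$, the function $\kappa$ is bounded and rapidly decreasing. The distribution $\kappa'+i\nu\kappa$ equals $\check\chi$ minus the Dirac mass at $0$. Taking Fourier transforms gives $\kappa=\check g$. Differentiating $D(t)=\int\kappa(s-t)Z(s)\,ds$ gives the last claim. ∎

### 2.3 Duhamel's formula

Since $V$ is bounded, every $Y\in\mathcal N$ satisfies
$$\tau_t^\lambda(Y)=\tau^0_t(Y)+i\lambda\int_0^t\tau^\lambda_{t-u}\big([V,\tau^0_u(Y)]\big)\,du. \tag{2.2}$$
For $X\in\mathcal S$, $Z\in\mathcal M_r$ and $t\ge0$, this yields
$$\|\tau^\lambda_t(X)-e^{t\delta}X\|\lesssim\min(1,|\lambda|t)\|X\|,\qquad \|\tau_t^\lambda(Z)-Z(t)\|\lesssim|\lambda|\int_{\mathbb R} a_Z. \tag{2.3}$$
The second bound uses $[V,Z(u)]=\sum_kS_k[B_k,Z(u)]$.

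If $t\mapsto\tau_t^0(Y)$ is strongly $C^1$, with derivative $\delta_0Y\in\mathcal N$ at $0$, then
$$\tfrac{d}{dt}\varphi_t(Y)=\varphi_t\big(\delta_0Y+i\lambda[V,Y]\big). \tag{2.4}$$

### 2.4 The KMS condition

For $E\ne0$, let $n_r(E)=(1-e^{-\beta_rE})^{-1}$ if $\beta_r<\infty$, and $n_r(E)=\mathbf 1_{E>0}$ if $\beta_r=\infty$. When $\beta_r<\infty$, the function $En_r(E)$ extends smoothly to $\mathbb R$.

**Lemma 2.2.** *Let $A\in\mathcal N$, let $Z\in\mathcal M_r$ with $\omega(Z)=0$, and let $\chi\in C_c^\infty(\mathbb R)$.*

*(i) If $0\notin\operatorname{supp}\chi$, then $\varphi(AZ[\chi])=\varphi\big([A,Z[n_r\chi]]\big)$.*

*(ii) If $\beta_r<\infty$, put $W=Z[iEn_r\chi]$ and $Z_\varepsilon=-\int_0^\infty e^{-\varepsilon s}W(s)\,ds$. Then $\varphi(AZ[\chi])=\lim_{\varepsilon\downarrow0}\varphi([A,Z_\varepsilon])$.*

*Proof.* Let $A_r\in\mathcal M_r$ be obtained from $A$ by applying $\rho$ and the $\omega_{r'}$, $r'\ne r$, to the other tensor factors. Then
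$$\varphi(AZ(t))=\omega_r(A_rZ(t))=\int e^{itE}d\mu(E),\qquad \varphi(Z(t)A)=\omega_r(Z(t)A_r)=\int e^{itE}d\mu'(E)$$
for finite complex measures $\mu,\mu'$. Since $\ker K_r=\mathbb C\Omega_r$, we have $\mu(\{0\})=\omega_r(A_r)\omega_r(Z)=0$.

For $\beta_r<\infty$, the KMS condition states that $d\mu'=e^{-\beta_rE}d\mu$ [BR97, §5.3.1]. For $\beta_r=\infty$, the measure $\mu$ is carried by $[0,\infty)$ and $\mu'$ by $(-\infty,0]$. In both cases
$$\mu=n_r\cdot(\mu-\mu')\quad\text{on }\mathbb R\setminus\{0\}. \tag{2.5}$$
Integrating $\chi$ against (2.5) proves (i).

For (ii), note that $Z_\varepsilon=Z[h]$ with $h=iEn_r\chi/(iE-\varepsilon)$. Therefore
$$\varphi([A,Z_\varepsilon])=\int\chi(E)\frac{iE}{iE-\varepsilon}\,d\mu(E).$$
This tends to $\int\chi\,d\mu$ by dominated convergence, since $\mu(\{0\})=0$. ∎

## 3 Integration by parts in a KMS state

### 3.1 The exact formula

**Definition 3.1.** Let $Z\in\mathcal M_r$ with $\omega(Z)=0$, and let $\chi\in C^\infty_c(\mathbb R)$. The pair $(Z,\chi)$ is *admissible* in either of the following cases. In each case we define kernels $G_k(u)$ for $u\ge0$.

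- **(I)** $Z$ is tame and $0\notin\operatorname{supp}\chi$. We set $G_k(u)=[B_k,Z[n_r\chi](u)]$.
- **(II)** $\beta_r<\infty$ and $\int\langle u\rangle a_Z(u)\,du<\infty$. We set $G_k(u)=-\int_u^\infty[B_k,W(v)]\,dv$, where $W=Z[iEn_r\chi]$.

In both cases, $\widetilde G_k(u)=G_k(u)-[B_k,Z[\chi](u)]$.

These kernels vanish unless $r(k)=r$. They are norm continuous in $u$, and their values are norm limits of tame elements of $\mathcal M_r$. By (2.1),
$$\int_0^\infty\big(\|G_k(u)\|+\|\widetilde G_k(u)\|\big)du\ \lesssim\ \begin{cases}\int a_Z(u)\,du&\text{in case (I)},\\[2pt] \int\langle u\rangle a_Z(u)\,du&\text{in case (II)}.\end{cases} \tag{3.1}$$
Lemma 2.2, applied to $A=B_k$ and $Z(u)$, gives
$$\omega(G_k(u))=\omega\big(B_kZ[\chi](u)\big),\qquad \omega(\widetilde G_k(u))=\omega\big(Z[\chi](u)B_k\big). \tag{3.2}$$

**Proposition 3.2 (Integration by parts).** *Let $(Z,\chi)$ be admissible with $Z\in\mathcal M_r$. Let $Y\in\mathcal N_r$ and write $Y_u=\tau^\lambda_u(Y)$. Then, for all $t\ge0$,*
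$$\varphi\big(Y_t\,Z[\chi](t)\big)=-i\lambda\sum_k\int_0^t\varphi_{t-u}\big([Y_u,S_kG_k(u)]\big)\,du, \tag{3.3}$$
$$\varphi_t\big(YZ[\chi]\big)=i\lambda\sum_k\int_0^t\varphi_{t-u}\big(S_kG_k(u)Y_u-Y_uS_k\widetilde G_k(u)\big)\,du. \tag{3.4}$$

*Proof.* Any $Z^\sharp\in\mathcal M_r$ commutes with $Y$, so $[Y_t,\tau^\lambda_t(Z^\sharp)]=0$. Insert (2.2) for $Z^\sharp$ and use $Y_t=\tau^\lambda_{t-u}(Y_u)$. This gives
$$[Y_t,Z^\sharp(t)]=-i\lambda\sum_k\int_0^t\tau^\lambda_{t-u}\Big(\big[Y_u,\ S_k[B_k,Z^\sharp(u)]\big]\Big)du. \tag{3.5}$$

In case (I), take $Z^\sharp=Z[n_r\chi]$ and apply $\varphi$. Lemma 2.2(i), with $A=Y_t$ and $Z(t)$ in place of $Z$, gives (3.3).

In case (II), take $Z^\sharp=Z_\varepsilon$. Then
$$[B_k,Z_\varepsilon(u)]=-\int_0^\infty e^{-\varepsilon s}[B_k,W(u+s)]\,ds .$$
As $\varepsilon\downarrow0$, this converges in norm to $G_k(u)$, and it is bounded by $\int a_W$. So (3.3) follows from Lemma 2.2(ii).

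Finally, (2.2) applied to $Z[\chi]$ gives
$$\varphi_t(YZ[\chi])=\varphi\big(Y_tZ[\chi](t)\big)+i\lambda\sum_k\int_0^t\varphi_{t-u}\big(Y_uS_k[B_k,Z[\chi](u)]\big)\,du .$$
Together with (3.3), this is (3.4). ∎

### 3.2 The Born approximation

For $Z\in\mathcal M_r$ define
$$\|Z\|_\lambda=\sup\Big\{\big|\varphi_t(YZ)-\omega(Z)\varphi_t(Y)\big|\ :\ t\ge0,\ \ \rho\text{ a density matrix},\ \ Y\in\mathcal N_r,\ \|Y\|\le1\Big\}.$$
This is a seminorm. It vanishes on scalars and satisfies $\|Z\|_\lambda\le2\|Z\|$.

**Proposition 3.3 (Born approximation).**

*(i) If $Z$ is a norm limit of tame elements of $\mathcal M_r$, then $\|Z\|_\lambda\to0$ as $\lambda\to0$.*

*(ii) Let $\beta_r<\infty$, and let $Z\in\mathcal M_r$ satisfy $\|Z(s)-Z\|\le L|s|$ for all $s$. Then, with a constant independent of $Z$,*
$$\|Z\|_\lambda\lesssim|\lambda|\Big(\int\langle u\rangle a_Z(u)\,du+L^{1/4}\int a_Z(u)^{3/4}du\Big).$$

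*Proof.* In both parts we may assume that $Z$ is tame and $\omega(Z)=0$. Let $Y\in\mathcal N_r$ with $\|Y\|\le1$. By (2.3),
$$\big|\varphi_t(YZ)-\varphi(Y_tZ(t))\big|\lesssim|\lambda|\int a_Z .$$
It therefore suffices to estimate $\varphi(Y_tZ(t))$. For every $\chi\in C_c^\infty$, the Cauchy–Schwarz inequality gives
$$\big|\varphi\big(Y_t\,(Z-Z[\chi])(t)\big)\big|\le\|(1-\chi(K))Z\Omega\|. \tag{3.6}$$

▷ *Part (i).* The vector $Z\Omega_r$ is orthogonal to $\ker K_r$. Given $\varepsilon>0$, we can thus choose $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ such that the right side of (3.6) is at most $\varepsilon$. By (3.3) and (3.1),
$$|\varphi(Y_tZ[\chi](t))|\le C_\chi|\lambda|\int a_Z .$$
Hence $\limsup_{\lambda\to0}\|Z\|_\lambda\le\varepsilon$.

▷ *Part (ii).* We may assume that the right side is finite. Take a dyadic partition of unity $1=\sum_{\ell\ge0}\chi_\ell$, where $\chi_0\in C_c^\infty(\mathbb R)$ and $\chi_\ell=\psi(2^{-\ell}\,\cdot)$ for $\ell\ge1$, with $\psi\in C_c^\infty(\mathbb R\setminus\{0\})$. By (3.6),
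$$\varphi(Y_tZ(t))=\sum_{\ell\ge0}\varphi\big(Y_tZ[\chi_\ell](t)\big).$$
The term $\ell=0$ is $\lesssim|\lambda|\int\langle u\rangle a_Z$, by (3.3) and (3.1) in case (II).

For $\ell\ge1$, let $f_\ell$ be the inverse Fourier transform of $n_r\chi_\ell$. The derivatives of $n_r$ decay exponentially at $\pm\infty$, so the functions $n_r(2^\ell\,\cdot)\psi$ form a bounded set in $C_c^\infty$. Consequently
$$\int f_\ell=0,\qquad \int|s|^{1/4}|f_\ell(s)|\,ds\lesssim2^{-\ell/4}.$$
The case (I) kernel of $(Z,\chi_\ell)$ can therefore be written as
$$G_k(u)=\int f_\ell(s)\,[B_k,Z(u+s)-Z(u)]\,ds .$$
The commutator here has norm
$$\lesssim\min\big(L|s|,\ a_Z(u+s)+a_Z(u)\big)\le(L|s|)^{1/4}\big(a_Z(u+s)^{3/4}+a_Z(u)^{3/4}\big).$$
Thus $\int_0^\infty\|G_k(u)\|\,du\lesssim2^{-\ell/4}L^{1/4}\int a_Z^{3/4}$. Inserting this into (3.3) and summing over $\ell$ proves (ii). ∎

## 4 Convergence of the reduced dynamics

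### 4.1 Overview and strategy

We construct a map $\Psi:\mathcal S\to\mathcal N$, with $\Psi X=X+O(\lambda)$, such that $\varphi_t\circ\Psi$ solves the Lindblad equation up to an error $o(\lambda^2)$ and an initial layer. Section 4.2 constructs the first-order corrector and closes the equation. Section 4.3 identifies the generator. Section 4.4 integrates the error.

### 4.2 Closing the equation

For each Bohr frequency $\nu$, fix $\chi^\nu\in C_c^\infty(\mathbb R)$ that equals $1$ near $\nu$ and, if $\nu\ne0$, vanishes near $0$. Let $g^\nu$ be the corresponding multiplier from Lemma 2.1. For $j\in I_\nu$ put
$$Z_j^\nu=B_j[\chi^\nu],\qquad D_j^\nu=B_j[g^\nu].$$
Both operators are tame and have mean zero. The pair $(B_j,\chi^\nu)$ is admissible: it falls under case (I) if $\nu\neq0$, and under case (II) if $\nu=0$, by assumption (3).

By (3.1) and (3.2), the following integrals converge absolutely:
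$$\begin{aligned}p_{kj}(\nu,\nu')&=\int_0^\infty e^{i\nu'u}\,\omega\big(B_kZ_j^\nu(u)\big)\,du-\omega(B_kD_j^\nu),\\ q_{kj}(\nu,\nu')&=\int_0^\infty e^{i\nu'u}\,\omega\big(Z_j^\nu(u)B_k\big)\,du-\omega(D_j^\nu B_k).\end{aligned}$$
Write $\sum^{(r)}$ for the sum over all $(j,\nu)$ with $j\in I_\nu$ and $r(j)=r$. For $X\in\mathcal S$ define
$$\Theta_rX=-i\,{\sum}^{(r)}[S_j^\nu,X]\,D_j^\nu,$$
$$\mathcal R_rX={\sum}^{(r)}\sum_{k,\nu'}\Big(-p_{kj}(\nu,\nu')\,S_k^{\nu'}[S_j^\nu,X]+q_{kj}(\nu,\nu')\,[S_j^\nu,X]\,S_k^{\nu'}\Big). \tag{4.1}$$

**Proposition 4.1.** *There exist $\eta(\lambda)\to0$ and a bounded non-increasing function $b$ with $b(t)\to0$ as $t\to\infty$ such that, for all $r$, $\rho$, $X\in\mathcal S$ and $t\ge0$,*
$$\Big|i\lambda\varphi_t([V_r,X])+\lambda\Big(\tfrac d{dt}\varphi_t(\Theta_rX)-\varphi_t(\Theta_r\delta X)\Big)-\lambda^2\varphi_t(\mathcal R_rX)\Big|\le\lambda^2\big(\eta(\lambda)+b(t)\big)\|X\| .$$
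*Under the hypotheses of Theorem 1.2(iii), $\eta(\lambda)\lesssim|\lambda|$ and $b\in L^1(0,\infty)$.*

*Proof.* Let $\|X\|\le1$.

▷ *Step 1: Reduction to resonant frequencies.* We have $\delta[S_j^\nu,X]=-i\nu[S_j^\nu,X]+[S_j^\nu,\delta X]$. With Lemma 2.1, this gives
$$\delta_0\Theta_rX=\Theta_r\delta X-i[V_r,X]+i\,{\sum}^{(r)}[S_j^\nu,X]Z_j^\nu .$$
By (2.4), the first two terms inside the absolute value add up to
$${\sum}^{(r)}\Big(i\lambda\,\varphi_t(YZ_j^\nu)+\lambda^2\varphi_t\big([V,YD_j^\nu]\big)\Big),\qquad Y=[S_j^\nu,X]. \tag{4.2}$$
We fix $(j,\nu)$ and treat the two summands separately.

▷ *Step 2: The resonant term.* Let $G_k,\widetilde G_k$ be the kernels of $(B_j,\chi^\nu)$. By (3.4),
$$i\lambda\varphi_t(YZ_j^\nu)=-\lambda^2\sum_k\int_0^t\varphi_{t-u}\big(S_kG_k(u)Y_u-Y_uS_k\widetilde G_k(u)\big)\,du .$$
Put $\theta_\lambda(u)=\min(1,|\lambda|u)$ and $G=G_k(u)$. Using (2.3), then the definition of $\|\cdot\|_\lambda$, and then (2.3) again, we find
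$$\begin{aligned}\varphi_{t-u}(S_kGY_u)&=\varphi_{t-u}\big(S_k(e^{u\delta}Y)\,G\big)+O\big(\theta_\lambda(u)\|G\|\big)\\ &=\omega(G)\,\varphi_{t-u}\big(S_k\,e^{u\delta}Y\big)+O\big(\theta_\lambda(u)\|G\|+\|G\|_\lambda\big)\\ &=\omega(G)\,\varphi_t\big((e^{-u\delta}S_k)Y\big)+O\big(\theta_\lambda(u)\|G\|+\|G\|_\lambda\big).\end{aligned}$$
The term with $\widetilde G_k$ is treated in the same way.

Now insert (3.2) and $e^{-u\delta}S_k=\sum_{\nu'}e^{i\nu'u}S_k^{\nu'}$, and extend the integral from $[0,t]$ to $[0,\infty)$. This produces $\lambda^2$ times the part of $\varphi_t(\mathcal R_rX)$ that comes from the integrals in $p$ and $q$.

The error is $\lesssim\lambda^2$ times a finite sum of quantities
$$\int_0^\infty\big(\theta_\lambda(u)\|F(u)\|+\|F(u)\|_\lambda\big)du\quad\text{and}\quad\int_t^\infty\|F(u)\|\,du,\qquad F\in\{G_k,\widetilde G_k\}. \tag{4.3}$$
The first quantity tends to $0$ with $\lambda$, by (3.1), Proposition 3.3(i) and dominated convergence. We include it in $\eta$. The sum of the quantities of the second kind, times a constant, defines $b$.

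▷ *Step 3: The non-resonant term.* With $D=D_j^\nu$,
$$[V,YD]=\sum_k\big(S_kY\,B_kD-YS_k\,DB_k\big).$$
If $r(k)=r$, then $B_kD$ and $DB_k$ are tame elements of $\mathcal M_r$. Under $\varphi_t$ they may be replaced by their means, with an error $\lesssim\|B_kD\|_\lambda+\|DB_k\|_\lambda$.

If $r(k)\ne r$, then $S_kYB_k$ and $YS_kB_k$ belong to $\mathcal N_r$, and $\omega(D)=0$. These terms are therefore $O(\|D\|_\lambda)$, and the corresponding means $\omega(B_kD)$ and $\omega(DB_k)$ vanish.

We obtain the remaining part of $\lambda^2\varphi_t(\mathcal R_rX)$. By Proposition 3.3(i), the error is $o(\lambda^2)$ uniformly in $t$ and $\rho$. This proves the first assertion.

▷ *Step 4: The rate.* Assume the hypotheses of Theorem 1.2(iii). Let $W=B_j[h]$, where $\check h$ is bounded and rapidly decreasing. Then $W$ is Lipschitz in time and $a_W(u)\lesssim\langle u\rangle^{-\alpha}$, by (2.1). The same holds for $B_kW$ and $WB_k$. Proposition 3.3(ii) thus shows that the errors in Step 3 are $O(|\lambda|^3)$.

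For Step 2, consider $C_v=[B_k,W(v)]$ with $v\ge0$. These operators are Lipschitz in time, uniformly in $v$, and $\|C_v\|\lesssim\langle v\rangle^{-\alpha}$. Combining this norm bound with (2.1) gives
$$a_{C_v}(u)\lesssim\min\big(\langle v\rangle^{-\alpha},\ \langle u\rangle^{-\alpha}+\langle u+v\rangle^{-\alpha}\big)\lesssim\max(\langle u\rangle,\langle v\rangle)^{-\alpha}.$$
Proposition 3.3(ii) yields
$$\|C_v\|_\lambda\lesssim|\lambda|\big(\langle v\rangle^{2-\alpha}+\langle v\rangle^{1-3\alpha/4}\big)\lesssim|\lambda|\langle v\rangle^{-\gamma}$$
for some $\gamma>2$, because $\alpha>4$.

Each $F(u)$ in (4.3) is a linear combination of operators of the form $C_u$ and $\int_u^\infty C_v\,dv$. Hence
$$\|F(u)\|\lesssim\langle u\rangle^{1-\alpha},\qquad \|F(u)\|_\lambda\lesssim|\lambda|\langle u\rangle^{1-\gamma}.$$
It follows that $\eta(\lambda)\lesssim|\lambda|$ and $b(t)\lesssim\langle t\rangle^{2-\alpha}$. ∎

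### 4.3 Identification of the generator

**Lemma 4.2.** *The limits (1.1) exist. For each $r$, there is a linear map $\mathcal Q_r$ on $\mathcal S$ with $\mathcal Q_r1=0$ and*
$$\mathcal R_r+\delta\mathcal Q_r-\mathcal Q_r\delta=\mathcal L_r .$$

*Proof.* The integral in (1.1) equals
$$\big\langle B_k\Omega,\ (\varepsilon-i(K-\nu))^{-1}B_j\Omega\big\rangle .$$
Insert $1=\chi^\nu(K)+(1-\chi^\nu(K))$. The first part is $\int_0^\infty e^{-(\varepsilon+i\nu)u}\omega(B_kZ_j^\nu(u))\,du$. It converges as $\varepsilon\downarrow0$, because the correlation function in it is integrable. In the second part, $(1-\chi^\nu(E))/(\varepsilon-i(E-\nu))$ converges boundedly to $-g^\nu(E)$. Thus $\Gamma_{kj}(\nu)$ exists and equals $p_{kj}(\nu,-\nu)$.

The same argument for $\omega(B_j(u)B_k)=\overline{\omega(B_kB_j(u))}$ gives $q_{kj}(\nu,-\nu)=\overline{\Gamma_{kj}(-\nu)}$. After replacing $\nu$ by $-\nu$ in the $q$-terms, we see that the terms of (4.1) with $\nu'=-\nu$ add up to $\mathcal L_r$.

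Every other term of (4.1) is a map $\mathcal T$ with $\mathcal T1=0$ and $\delta\mathcal T-\mathcal T\delta=-i(\nu+\nu')\mathcal T$, where $\nu+\nu'\ne0$. We take $\mathcal Q_r$ to be the sum of the maps $\mathcal T/(i(\nu+\nu'))$. ∎

### 4.4 Proof of Theorem 1.2

Let $\Theta$, $\mathcal R$ and $\mathcal Q$ be the sums over $r$ of the maps above. Put
$$\Psi X=X+\lambda\Theta X+\lambda^2\mathcal QX,\qquad y_t=\varphi_t\circ\Psi .$$
Then $y_t(1)=1$ and $|y_t(X)-\varphi_t(X)|\lesssim|\lambda|\|X\|$. By (2.4),
$$\tfrac d{dt}\varphi_t(X)=\varphi_t(\delta X)+i\lambda\varphi_t([V,X]),\qquad \tfrac d{dt}\varphi_t(\mathcal QX)=\varphi_t(\delta\mathcal QX)+O(|\lambda|\|X\|).$$
Adding Proposition 4.1, summed over $r$, gives
$$\tfrac d{dt}y_t(X)=y_t(\delta X)+\lambda^2\varphi_t\big((\mathcal R+\delta\mathcal Q-\mathcal Q\delta)X\big)+\lambda^2O\big((\eta(\lambda)+|\lambda|+b(t))\|X\|\big).$$
By Lemma 4.2, this reads
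$$\tfrac d{dt}y_t=y_t\circ(\delta+\lambda^2\mathcal L)+\lambda^2e_t,\qquad \|e_t\|\lesssim\eta(\lambda)+|\lambda|+b(t).$$
Evaluating at $X=1$ shows that $e_t(1)=0$.

We have $\varphi_t(X)=\operatorname{Tr}(\rho\Lambda_t^\lambda X)$, and all bounds are uniform in $\rho$. Variation of constants therefore yields
$$\|\Lambda_t^\lambda-P_t^\lambda\|\lesssim|\lambda|+\sup_\rho\ \lambda^2\int_0^t\|e_s\circ P^\lambda_{t-s}\|\,ds. \tag{4.4}$$

▷ *Part (i).* The $P_t^\lambda$ are contractions. For $t\le T/\lambda^2$, the right side of (4.4) is thus
$$\lesssim|\lambda|+T\big(\eta(\lambda)+|\lambda|\big)+\lambda^2\int_0^{T/\lambda^2}b(s)\,ds .$$
This tends to $0$, because $b$ is bounded and vanishes at infinity.

▷ *Part (ii).* Let $\Pi X=\operatorname{Tr}(\rho_\infty X)1$. In finite dimension, relaxation is exponential. Since $P_t^\lambda=e^{t\delta}e^{\lambda^2t\mathcal L}$ and $e^{t\delta}\Pi=\Pi$, there is $c>0$ with
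$$\|P^\lambda_t-\Pi\|\lesssim e^{-c\lambda^2t}.$$
Moreover, $e_s\circ\Pi=0$. Hence, for all $t\ge0$ and any $T_0>0$,
$$\|\Lambda_t^\lambda-P_t^\lambda\|\lesssim|\lambda|+\eta(\lambda)+\lambda^2\int_0^tb(s)e^{-c\lambda^2(t-s)}ds\lesssim|\lambda|+\eta(\lambda)+\lambda^2T_0\,b(0)+b(T_0).$$
Let $\lambda\to0$ and then $T_0\to\infty$.

▷ *Part (iii).* Here $\eta(\lambda)\lesssim|\lambda|$, and in both estimates the integral involving $b$ contributes at most $\lambda^2\|b\|_{L^1}$. ∎

### 4.5 Proof of Corollary 1.3

Formula (2.4) with $Y=\lambda V_r$ gives
$$\varphi_t(J_r)=-i\lambda\varphi_t([V_r,H])+i\lambda^2\varphi_t([V,V_r])-\lambda\tfrac d{dt}\varphi_t(V_r).$$
The commutator $[V,V_r]$ is the sum of $[S_k,S_j]B_kB_j$ over $r(j)=r\ne r(k)$. Its expectation is $\lesssim\sum_j\|B_j\|_\lambda$, which tends to $0$ with $\lambda$.

Apply Proposition 4.1 with $X=H$, noting that $\delta H=0$, and average over $[0,T]$. The derivatives of bounded functions and the term $b$ disappear as $T\to\infty$. We are left with
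$$\limsup_{T\to\infty}\Big|\frac1T\int_0^T\big(\varphi_t(J_r)+\lambda^2\varphi_t(\mathcal R_rH)\big)\,dt\Big|=o(\lambda^2).$$
By Theorem 1.2(ii),
$$\limsup_{t\to\infty}\big|\varphi_t(\mathcal R_rH)-\operatorname{Tr}(\rho_\infty\mathcal R_rH)\big|=o(1).$$
Finally, $\Pi$ commutes with $\delta$, so $\operatorname{Tr}(\rho_\infty\,\delta X)=0$ for all $X$. Lemma 4.2 then gives $\operatorname{Tr}(\rho_\infty\mathcal R_rH)=\operatorname{Tr}(\rho_\infty\mathcal L_rH)$. ∎

## A Examples

**Example A.1 (Chiral field theories).** Consider a net of algebras $\mathfrak A(I)$ indexed by bounded intervals of $\mathbb R$. Assume that the algebras of disjoint intervals commute, and that time acts by translation. Let $\omega$ be any KMS state with $\beta<\infty$ whose representation generates a factor $\mathcal M$. Diffeomorphism covariant conformal nets have such a state at every positive temperature [CLTW12].

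If $Z$ is localised in a bounded interval, every weak limit point of $Z(t)$ as $t\to\infty$ is central, and hence equals $\omega(Z)1$. So $\ker K=\mathbb C\Omega$.

For arbitrary bounded localised $B_j$, the function $a$ has compact support. Thus (1)–(3) hold with no further information about the theory. Part (iii) applies if the $B_j$ are smeared in time with a function in $C_c^\infty$.

**Example A.2 (Nonlinear coupling with long memory).** Take a thermal free Bose field $\Phi$ whose one-particle Hamiltonian $h$ has absolutely continuous spectrum, so that (1) holds. Let $f$ have spectral density $E^se^{-E}$, with $s>0$. Let $B$ be the centred version of $F(\Phi(f))$, where
$$F(x)=\int e^{i\xi x}d\mathfrak m(\xi)\ \text{ is real},\qquad \int\langle\xi\rangle\,d|\mathfrak m|(\xi)<\infty .$$
The Weyl relations give
$$a(t)\lesssim|\operatorname{Im}\langle f,e^{ith}f\rangle|\lesssim\langle t\rangle^{-1-s}.$$
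So Theorem 1.2 applies whenever $I_0=\varnothing$.

For $s<1$, the field covariance $C(t)$ behaves like a positive multiple of $t^{-s}$. With $F=\sin$ we get $\omega(BB(t))=e^{-C(0)}\sinh C(t)$, which is not integrable. Hypotheses based on integrable correlations thus fail already at order two.

**Example A.3 (Interacting Fermi gases).** Consider a dispersive Fermi gas with a small, spatially localised interaction. Its dynamics is conjugate to the free one [BM83], and commutators of even polynomials are integrable in time [JOP07]. Under the hypotheses of those papers, (1) and (2) hold for the *interacting* gas with even polynomial couplings.

**Example A.4 (A qubit between two reservoirs).** Let $H=E_0\sigma_z/2$ with $E_0>0$, and let $V=\sigma_x(B_1+B_2)$ with $B_r\in\mathcal M_r$. Then $I_0=\varnothing$. Put
$$c_r=\int_{\mathbb R}e^{-iE_0u}\,\omega([B_r,B_r(u)])\,du,\qquad n_r=n_r(E_0).$$
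By (2.5), reservoir $r$ produces the downward rate $n_rc_r$ and the upward rate $(n_r-1)c_r$. The generator is relaxing as soon as $c_1+c_2>0$. Corollary 1.3 then gives the current into the second reservoir as
$$\lambda^2E_0\,\frac{c_1c_2\,(n_1-n_2)}{c_1(2n_1-1)+c_2(2n_2-1)}+o(\lambda^2).$$
If $c_1c_2>0$ and $\beta_1\ne\beta_2$, a nonzero current flows from hot to cold for all small $\lambda\neq0$.

In Example A.1, $c_r$ is an entire function of $E_0$. If it vanished identically, (2.5) would give $B_r\Omega=0$, and hence $B_r=0$. So for nonzero couplings, $c_1c_2>0$ for all $E_0$ outside a discrete set.

## B Counterexample without the KMS condition

Bradley [Bra89] constructed a strictly stationary, ergodic, finite-state, pairwise independent sequence $(\xi_k)$ that violates the central limit theorem. Centre it, and let $\sigma^2>0$ be its variance.

Let $\mathcal M$ be the commutative algebra of its suspension flow, and put $B(t)=\xi_{\lfloor t+U\rfloor}$, where $U$ is independent and uniform on $[0,1]$. Then
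$$\ker K=\mathbb C\Omega,\qquad a\equiv0,\qquad \omega(BB(t))=\sigma^2(1-|t|)_+ .$$
Take $H=0$ and $V=\sigma_zB$. Then $\mathcal L\sigma_+=-2\sigma^2\sigma_+$, whereas
$$\Lambda_t^\lambda(\sigma_+)=\mathbb E\Big[\exp\Big(2i\lambda\int_0^tB(u)\,du\Big)\Big]\sigma_+ .$$
Suppose that (1.3) held. Choosing $t=N$ and $\lambda=x/(2\sqrt N)$, we would find that the characteristic function of $N^{-1/2}\sum_{k<N}\xi_k$ tends to $e^{-\sigma^2x^2/2}$. This contradicts the choice of $(\xi_k)$.
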